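\documentclass[final]{siamltex}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Superlinear Convergence of Dirichlet-Neumann and Neumann-Neumann Waveform Relaxation on Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when the Dirichlet-Neumann and Neumann-Neumann waveform relaxation algorithms converge superlinearly. The analysis covers every space dimension, every continuous diffusion coefficient $\kappa(x,t)$, and two-colored Lipschitz decompositions without cross points. Convergence is superlinear if and only if the relaxation parameter is $1/2$, respectively $1/4$, and the decomposition becomes mirror symmetric under magnification at the interface. For the heat equation with a closed interface we prove matching upper and lower bounds for the rate. If such an interface is smooth, the mean contraction factors over $k$ iterations on a time window of length $T$ are of exact order $\sqrt{T/k}$ and $T/k$. A corner can make both methods diverge on every time window, but a small relaxation parameter always restores convergence. For strips we find the exact constant in the Gaussian decay of the error.
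\end{abstract}

\section{Introduction}

We study two Waveform Relaxation (WR) methods of substructuring type. In a WR method each subdomain problem is solved over a whole time window before data are exchanged, so the subdomains can use their own time steps and their own codes. The Dirichlet-Neumann and Neumann-Neumann variants, DNWR and NNWR, are due to Gander, Kwok and Mandal \cite{GKM,Kwok,Mandal}. For the heat equation they proved error bounds of the form $C^ke^{-ck^2/T}$ after $k$ iterations, on intervals for both methods and on two dimensional strips for NNWR. They also observed superlinear convergence numerically for a variable coefficient.

These estimates have been extended to DNWR with many subdomains \cite{GKM2} and to time fractional equations \cite{SM}. Birken, Gander, Kotarsky and Lu \cite{BGKL} treat two different materials and an arbitrary relaxation parameter in one dimension; see \cite{BK} for the fully discrete case. This line of work relies on explicit subdomain solutions. On Lipschitz domains, Engstr\"om and Hansen showed that DNWR and NNWR are well defined \cite{EH1}, and they proved convergence of the Robin-Robin method and of modified Dirichlet-Neumann methods \cite{EH1,EH2}. We know of no convergence theorem for DNWR or NNWR themselves on general domains. In this paper we prove one, and we give a necessary and sufficient condition for the convergence to be superlinear.

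Several of our tools come from earlier work. The variational setting with half a time derivative is that of \cite{Kaplan,Costabel,EH1}. Exponential weights in time adapted to the iteration number are used in \cite{BGKL,RGK}, and weighted decay estimates in space go back to Agmon \cite{Agmon}. Comparing the two sides of an interface by a reflection is the idea behind T-coercivity \cite{BCC}, and our measure of asymmetry is a variant of the $\beta$-numbers of Jones \cite{Jones}. Related facts in potential theory are the smallness of the caloric double layer potential on short $C^1$ cylinders \cite{FR}, and the link between flatness and compactness of layer potentials in $L^p$ \cite{HMT}.

Our model problem, on a bounded domain $\Omega\subset\mathbb R^d$ with $d\ge1$, is
\begin{equation}\label{model}
\partial_tu-\nabla\cdot(\kappa(x,t)\nabla u)=f\quad\text{in }\Omega\times(0,T),
\end{equation}
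with given initial and Dirichlet data. The scalar coefficient $\kappa$ is uniformly continuous on $\overline\Omega\times\mathbb R$ and lies between two positive constants. Any positive continuous function on $\overline\Omega\times[0,T]$ can be extended in this way. We write $\omega$ for a concave modulus of continuity of $\kappa$ in $x$, valid for all $t$.

In Sections \ref{S2} and \ref{S3} we state the results for DNWR and NNWR. They rest on estimates for the Steklov-Poincar\'e operators, derived in Section \ref{S4}, and are proved in Section \ref{S5}. In Section \ref{S6} we return to the intervals and strips of \cite{GKM} and obtain the optimal exponent there. The positive constants $c,C$ may depend on the decomposition and on $\kappa$, but not on $k$, $T$, the Laplace variable or the length scale under consideration.

\section{The Dirichlet-Neumann Waveform Relaxation algorithm}\label{S2}

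Let $\Omega$ be the disjoint union of two open sets $\Omega_1,\Omega_2$ and the nonempty interface $\Gamma=\Omega\cap\partial\Omega_1=\Omega\cap\partial\Omega_2$. We assume throughout that each of $\Omega,\Omega_1,\Omega_2$ lies locally on one side of a Lipschitz graph. Near a point of $\overline\Gamma\cap\partial\Omega$, we assume that there are bi-Lipschitz coordinates $z$ in which $\Omega=\{z_d>0\}$ and $\Omega_{1,2}=\{z_d>0,\ \pm z_1>0\}$. The interface is called \emph{closed} if $\overline\Gamma\subset\Omega$. The sets $\Omega_i$ need not be connected, so red-black decompositions into many subdomains without cross points are included.

By linearity we work with the errors, which have zero source term, zero initial value and zero values on $\partial\Omega$. With $\mathcal P:=\partial_t-\nabla\cdot\kappa\nabla$, one step of DNWR reads
\begin{equation}\label{DN}
\begin{array}{rcll}
\mathcal Pu_1^k&=&0&\text{in }\Omega_1,\\
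u_1^k&=&h^{k-1}&\text{on }\Gamma,
\end{array}\qquad
\begin{array}{rcll}
\mathcal Pu_2^k&=&0&\text{in }\Omega_2,\\
\kappa\partial_{n_2}u_2^k&=&-\kappa\partial_{n_1}u_1^k&\text{on }\Gamma,
\end{array}
\end{equation}
followed by $h^k=\theta u_2^k|_\Gamma+(1-\theta)h^{k-1}$, where $\theta\in(0,1]$. We write $h^k=Eh^{k-1}$.

We measure errors in the energy trace norm. For $\sigma>0$ let $W_\sigma$ be the space of complex valued $u$ with $e^{-\sigma t}u\in L^2(\mathbb R;H^1_0(\Omega))\cap H^{1/2}(\mathbb R;L^2(\Omega))$, normed by
\[
\|u\|_\sigma^2:=\frac1{2\pi}\int_\Omega\int_{\mathbb R}\bigl(|\nabla\hat u(x,s)|^2+|s|\,|\hat u(x,s)|^2\bigr)\,d\tau\,dx,\qquad s=\sigma+i\tau,
\]
where $\hat u(x,s)=\int_{\mathbb R}e^{-st}u(x,t)\,dt$. Let $Z_\sigma$ be the space of traces on $\Gamma\times\mathbb R$, with the quotient norm, again written $\|\cdot\|_\sigma$. Finally, $Z(0,T)$ is the Hilbert space of those $h$ for which
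\[
\|h\|_{(0,T)}:=\inf\{\|g\|_{1/T}:\ g=0\text{ for }t<0,\ g=h\text{ for }0<t<T\}
\]
is finite. This is the usual parabolic trace space, of order $1/2$ in space and $1/4$ in time \cite{Costabel,EH1}. We use the same symbols for operator norms. The \emph{convergence factor} is
\[
\rho:=\lim_{k\to\infty}\|E^k\|_{(0,T)}^{1/k},
\]
and convergence is \emph{superlinear} if $\rho=0$. If $\rho>1$, then by the uniform boundedness principle the errors are unbounded for some initial guess.

To state the geometric condition, put $\delta(x):=\dist(x,\Gamma)$ and $\delta_0(x):=\dist(x,\partial\Omega)$. For $p\in\overline\Gamma$ and $\ell>0$ let
\begin{equation}\label{bdef}
b(p,\ell):=\frac1\ell\min_Q\max\Bigl\{\sup_{x\in\Gamma\cap B(p,\ell)}|Qx-x|,\ \sup_{x\in\partial\Omega\cap B(p,\ell)}\delta_0(Qx)\Bigr\},
\end{equation}
where $Q$ runs over the orthogonal reflections in hyperplanes through $p$, and $\sup\emptyset=0$. Thus $b(p,\ell)$ is small when, inside the ball, $\Gamma$ is nearly flat and $\partial\Omega$ is nearly symmetric about it. Set
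\[
\beta(r):=\sup_{p\in\overline\Gamma,\ \ell>0}\min(1,r/\ell)\,b(p,\ell).
\]
This function is nondecreasing and at most $2$, and $\beta(Kr)\le K\beta(r)$ for $K\ge1$. We call the decomposition \emph{asymptotically symmetric} if $\sup_pb(p,\ell)\to0$ as $\ell\to0$, or equivalently if $\beta(r)\to0$ as $r\to0$.

The condition always holds for $d=1$. It holds for a $C^1$ interface which is closed or meets a $C^1$ part of $\partial\Omega$ at right angles. If these surfaces are $C^{1,\alpha}$, then $\beta(r)\le Cr^\alpha$.

\begin{theorem}[Superlinear convergence of DNWR]\label{T1}
DNWR converges superlinearly if and only if $\theta=1/2$ and the decomposition is asymptotically symmetric. For such a decomposition, $\rho=|1-2\theta|$ for every $\theta$.
\end{theorem}

\begin{theorem}[Convergence rate of DNWR]\label{T2}
Let $\theta=1/2$. There is $\nu\in(0,1]$, with $\nu=1$ if $\Gamma$ is closed, such that with $\varepsilon(r):=(\beta(r)+r)^\nu+\omega(r)$,
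\begin{equation}\label{DNup}
\|h^k\|_{(0,T)}\le\bigl(C\,\varepsilon(\sqrt{T/k})\bigr)^k\|h^0\|_{(0,T)},\qquad k\ge T.
\end{equation}
If $\kappa=1$, $d\ge2$ and $\Gamma$ is closed, then
\begin{equation}\label{DNtwo}
c\,\beta(\sqrt{T/k})\le\|E^k\|_{(0,T)}^{1/k}\le C\,\beta(\sqrt{T/k}),\qquad k\ge T.
\end{equation}
\end{theorem}

For a closed $C^{1,1}$ interface in $d\ge2$, such as a circle, $\beta(r)$ is comparable to $r$. The worst error for the heat equation then lies between $(cT/k)^{k/2}$ and $(CT/k)^{k/2}$. In particular the rate $e^{-ck^2/T}$ of \cite{GKM} fails for such interfaces. For $d=1$ and Lipschitz $\kappa$, (\ref{DNup}) gives $(CT/k)^{k/2}$, which covers the coefficient $1+e^x$ tested in \cite{GKM}.

\begin{theorem}[DNWR without symmetry]\label{T3}
{\rm(a)} For every decomposition there is $\theta_0>0$, independent of $T$, such that $\rho<1$ for $0<\theta<\theta_0$.

{\rm(b)} Let $d=2$, and suppose that near some $p\in\overline\Gamma$ the sets $\Omega_1,\Omega_2$ are sectors with vertex $p$ and angles $\alpha_1,\alpha_2$. Then, for $\theta=1/2$ and every $T>0$,
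\[
\rho\ge\frac{|\alpha_2-\alpha_1|}{2\alpha_1}.
\]
\end{theorem}

For example, DNWR with $\theta=1/2$ diverges on every time window if a straight interface meets a side of a rectangle so that the Dirichlet subdomain has an angle below $\pi/4$.

\section{The Neumann-Neumann Waveform Relaxation algorithm}\label{S3}

In the same setting, one step of NNWR computes for $i=1,2$
\begin{equation}\label{NN}
\begin{array}{rcll}
\mathcal Pu_i^k&=&0&\text{in }\Omega_i,\\
u_i^k&=&h^{k-1}&\text{on }\Gamma,
\end{array}\quad
\begin{array}{rcll}
\mathcal P\psi_i^k&=&0&\text{in }\Omega_i,\\
\kappa\partial_{n_i}\psi_i^k&=&\kappa\partial_{n_1}u_1^k+\kappa\partial_{n_2}u_2^k&\text{on }\Gamma,
\end{array}
\end{equation}
and sets $h^k=h^{k-1}-\theta(\psi_1^k+\psi_2^k)|_\Gamma$. These problems decouple over the components of the $\Omega_i$, so this is the many-subdomain algorithm of \cite{GKM}. We define $E$ and $\rho$ as before.

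\begin{theorem}[Convergence of NNWR]\label{T4}
\begin{enumerate}
\item[\rm(i)] NNWR converges superlinearly if and only if $\theta=1/4$ and the decomposition is asymptotically symmetric. For such a decomposition, $\rho=|1-4\theta|$ for every $\theta$.
\item[\rm(ii)] For $\theta=1/4$ and $k\ge T$,
\[
\|h^k\|_{(0,T)}\le\bigl(C\,\varepsilon(\sqrt{T/k})\bigr)^{2k}\|h^0\|_{(0,T)}.
\]
If moreover $\kappa=1$, $d\ge2$ and $\Gamma$ is closed, then
\[
c\,\beta(\sqrt{T/k})^2\le\|E^k\|_{(0,T)}^{1/k}\le C\,\beta(\sqrt{T/k})^2.
\]
\item[\rm(iii)] Theorem \ref{T3}{\rm(a)} holds for NNWR. In the geometry of Theorem \ref{T3}{\rm(b)}, the choice $\theta=1/4$ gives $\rho\ge(\alpha_2-\alpha_1)^2/(4\alpha_1\alpha_2)$ for every $T>0$.
\end{enumerate}
\end{theorem}

\section{Operator estimates}\label{S4}

Both iterations are functions of a single operator $X$, the ratio of the two Steklov-Poincar\'e operators. In this section we bound $X-I$ from above and from below in terms of the geometry.

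\subsection{Steklov-Poincar\'e operators and time windows}

Cover $\overline\Gamma$ by finitely many bi-Lipschitz charts in which $\Omega_{1,2}=\Omega\cap\{\pm z_1>0\}$, and $\Omega$ is either the whole chart or $\{z_d>0\}$. Let $W_i$ be the space of restrictions of $W_\sigma$ to $\Omega_i$, with the norm integrated over $\Omega_i$ only. Let $W_i^0$ be the subspace with zero trace on $\Gamma$.

The reflections $z_1\mapsto-z_1$ and a partition of unity extend functions from $\Omega_i$ to $\Omega$, boundedly in $L^2$ and $H^1$, and preserving zero values on $\partial\Omega$. Together with Hardy's inequality $\|v/\delta_0\|_{L^2}\le C\|\nabla v\|_{L^2}$ for $v\in H^1_0(\Omega)$, this gives for $\sigma\ge1$ and $u\in W_i$
\begin{equation}\label{hardy}
\|u|_\Gamma\|_\sigma+\|m\,e^{-\sigma t}u\|_{L^2(\Omega_i\times\mathbb R)}\le C\|u\|_\sigma,\qquad m:=\sqrt\sigma+1/\delta_0 .
\end{equation}
Hence multiplication by a bounded function $\zeta(x)$, locally Lipschitz in $\Omega$ with $|\nabla\zeta|\le Cm$, is bounded on $W_i$ and $W_i^0$.

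The weak form of $\mathcal P$ is the bounded sesquilinear form
\[
a_i(u,v):=\frac1{2\pi}\int_{\Omega_i}\int_{\mathbb R}s\,\hat u\,\overline{\hat v}\,d\tau\,dx+\int_{\Omega_i}\int_{\mathbb R}e^{-2\sigma t}\kappa\nabla u\cdot\nabla\bar v\,dt\,dx .
\]
Let $H$ multiply $\hat u(x,\sigma+i\tau)$ by $i\operatorname{sgn}\tau$, and let $c_0:=\inf\kappa/(2\sup\kappa)$. Since $\re\bigl(s(1-ic_0\operatorname{sgn}\tau)\bigr)=\sigma+c_0|\tau|$, we have Kaplan's inequality
\begin{equation}\label{coer}
\re a_i(u,(I+c_0H)u)\ge c\|u\|_\sigma^2,\qquad u\in W_i,\ \sigma>0 .
\end{equation}
The map $I+c_0H$ is an isomorphism of $W_i$ and of $W_i^0$. By the Lax-Milgram lemma, each $g\in Z_\sigma$ is therefore the trace of unique functions $D_ig,D_i^*g\in W_i$ with $a_i(D_ig,v)=a_i(v,D_i^*g)=0$ for all $v\in W_i^0$. Their norms are at most $C\|g\|_\sigma$. Define $S_i$, from $Z_\sigma$ to its antidual, by
\begin{equation}\label{Sdef}
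\langle S_ig,h\rangle:=a_i(D_ig,v)=a_i(u,D_i^*h),
\end{equation}
where $u,v\in W_i$ are \emph{arbitrary} extensions of $g,h$. Inverting $S_i$ means solving a Neumann problem. By (\ref{coer}) and (\ref{hardy}), $S_i$ is an isomorphism, and $\|S_i^{\pm1}\|\le C$ for $\sigma\ge1$.

With $X:=S_2^{-1}S_1$, the algorithms (\ref{DN}) and (\ref{NN}) become $E=q(X)$, where
\[
q(\lambda)=1-\theta(1+\lambda)\ \text{ for DNWR},\qquad q(\lambda)=1-\theta(2+\lambda+\lambda^{-1})\ \text{ for NNWR}.
\]
Let $\theta_*$ be $1/2$, respectively $1/4$. This is the only parameter with $q(1)=0$, and for it
\begin{equation}\label{Estar}
E=\tfrac12(I-X),\qquad\text{respectively}\qquad E=\tfrac14(I-X)(I-X^{-1}).
\end{equation}

If the data of a subdomain problem vanish for $t<t_0$, then so does its solution, by the energy identity on $(-\infty,t_0)$. Hence $X^{\pm1}$ are causal and act on $Z(0,T)$, where they depend only on the values of $\kappa$ for $0<t<T$. If $u\in W_{\sigma'}$ vanishes for $t<0$, the Paley-Wiener theorem applied to $\nabla\hat u$ and $\sqrt s\,\hat u$ gives $\|u\|_\sigma\le\|u\|_{\sigma'}$ for $\sigma\ge\sigma'$. By uniqueness, the action of $X^{\pm1}$ on data vanishing for $t<0$ therefore does not depend on the weight.

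\begin{lemma}\label{Lwin}
If $g\in Z_{\sigma'}$ vanishes for $t<0$ and $\sigma\ge\sigma'$, then $\|g\|_\sigma\le C\|g\|_{\sigma'}$. For $\sigma\ge1/T$ and $T'\le T$,
\begin{equation}\label{win}
\|E^k\|_{(0,T)}\le Ce^{\sigma T}\|E^k\|_\sigma,\qquad\|E^k\|_{(0,T')}\le C\|E^k\|_{(0,T)}.
\end{equation}
\end{lemma}
\begin{proof}
For the first claim, apply the preceding inequality to the function equal to $D_ig$ in $\Omega_i$.

Next let $g\in Z_\sigma$, $\sigma'\le\sigma$ and $t_0\ge0$. The function $\zeta(t)=e^{(\sigma-\sigma')\min(t,t_0)}$ satisfies $\zeta\le e^{\sigma t_0}$ and $|\zeta'|\le\sigma e^{\sigma t_0}$. Multiplication by $\zeta$ thus has norm at most $2e^{\sigma t_0}$, both for the norm $\|v\|_{L^2}$ and for the norm $\|(\partial_t+\sigma)v\|_{L^2}$. By interpolation, the function $\tilde g:=e^{(\sigma'-\sigma)t}\zeta g$, which equals $g$ for $t<t_0$, satisfies $\|\tilde g\|_{\sigma'}\le2e^{\sigma t_0}\|g\|_\sigma$.

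Taking $\sigma'=1/T$ and $t_0=T$, and using the first claim, we get the first bound in (\ref{win}). Taking $\sigma=1/T'$, $\sigma'=1/T$ and $t_0=T'$, we see that elements of $Z(0,T')$ extend boundedly to $Z(0,T)$. Restriction is bounded by the first claim, and the second bound follows.
\end{proof}

\subsection{An almost isometric reflection}

We glue the reflections in (\ref{bdef}) together by Whitney's method.

\begin{lemma}\label{Lrefl}
There is $\beta_0>0$ with the following property. If $\beta(0+)<\beta_0$, then for some $c_1>0$ there is a bi-Lipschitz map $R$ from
\[
\mathcal N:=\{x\in\Omega:\ \delta(x)<c_1,\ \beta(\delta(x))\delta(x)<c_1\delta_0(x)\}
\]
onto an open subset of $\Omega$, which fixes $\Gamma$ pointwise and maps $\mathcal N\cap\Omega_i$ into $\Omega_{3-i}$. It satisfies $|Rx-x|\le3\delta(x)$ and $|\delta_0(Rx)-\delta_0(x)|\le\delta_0(x)/2$. For $x\notin\Gamma$, its derivative $R'(x)$ is within $C\beta(\delta(x))$ of an orthogonal matrix.
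\end{lemma}
\begin{proof}
All radii below are small. The constants $C$ depend only on the Lipschitz constants of the charts, so we may assume that $C\beta$ is as small as needed. Let $Q_{p,\ell}$ be a minimizer in (\ref{bdef}).

\emph{Construction.} Each $B(p,\ell)$ with $p\in\overline\Gamma$ contains a ball of radius $c\ell$ which is centered on $\Gamma$ and lies in $\Omega$. There $\Gamma$ is a Lipschitz graph, so it contains the vertices of a $(d-1)$-simplex of measure at least $c\ell^{d-1}$. A hyperplane within $a\ell$ of these vertices is within $Ca\ell$ of their affine hull throughout $B(p,16\ell)$. Consequently, if $B(p,\ell)\subset B(\tilde p,\tilde\ell)$ and $\tilde\ell\le8\ell$, then
\begin{equation}\label{compat}
|Q_{p,\ell}-Q_{\tilde p,\tilde\ell}|+\ell\,|Q'_{p,\ell}-Q'_{\tilde p,\tilde\ell}|\le C\beta(\ell)\ell\quad\text{on }B(\tilde p,\tilde\ell).
\end{equation}
Take a smooth partition of unity $\{\chi_j\}$ on $\mathbb R^d\setminus\overline\Gamma$ with bounded overlap, where $\chi_j$ is supported in $B(x_j,\delta_j/4)$, $\delta_j=\delta(x_j)$ and $|\nabla\chi_j|\le C/\delta_j$. Let $p_j\in\overline\Gamma$ be nearest to $x_j$. Put $Rx:=\sum_j\chi_j(x)Q_{p_j,\delta_j}x$ off $\overline\Gamma$, and $Rx:=x$ on $\overline\Gamma$.

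Suppose that $x\in B(p,\ell)$ lies in the support of $\chi_j$. Apply (\ref{compat}) along the balls $B(p_j,2^n\delta_j)$ until the radius first reaches $4\ell$, and then to $B(p,\ell)$ and the last of these balls. The errors in position sum geometrically, and the number of steps is bounded if $\delta(x)\ge\ell/4$. Thus for $x\in B(p,\ell)$
\begin{align}
|Rx-Q_{p,\ell}x|&\le C\beta(\ell)\ell,\label{R0}\\
|R'(x)-Q'_{p,\ell}|&\le C\beta(\ell)\qquad\text{if }\delta(x)\ge\ell/4.\label{R1}
\end{align}
From now on $p\in\overline\Gamma$ is nearest to $x$. The choice $\ell=2\delta(x)$ gives the claims on $R'(x)$ and $|Rx-x|$.

\emph{Injectivity.} Let $\delta(y)\le\delta(x)$. We claim that
\[
\bigl||Rx-Ry|-|x-y|\bigr|\le|x-y|/2 .
\]
If $|x-y|\le\delta(x)/4$, integrate (\ref{R1}) with $\ell=2\delta(x)$. If $\delta(x)/4<|x-y|<12\delta(x)$, use (\ref{R0}) with $\ell=13\delta(x)$. Otherwise use that $R$ moves both points by at most $3\delta(x)$. So $R$ is bi-Lipschitz on a neighborhood of $\overline\Gamma$ in $\mathbb R^d$, and it is open by invariance of domain. By injectivity, only points of $\overline\Gamma$ are mapped into $\overline\Gamma$.

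\emph{Distance to $\partial\Omega$.} The claim is clear if $\delta_0(x)\ge6\delta(x)$. Otherwise let $\ell=20\delta(x)$ and $Q=Q_{p,\ell}$. The points of $\partial\Omega$ nearest to $x$ and to $Qx$ lie in $B(p,\ell)$, so $|\delta_0(Qx)-\delta_0(x)|\le\beta(\ell)\ell$. By (\ref{R0}),
\[
|\delta_0(Rx)-\delta_0(x)|\le C\beta(\delta(x))\delta(x),
\]
which is at most $\delta_0(x)/2$ if $c_1$ is small.

\emph{Exchange of sides.} Join $x\in\mathcal N\cap\Omega_1$ to $\Gamma$ by a segment parallel to the $z_1$-axis of a chart. Along it, $\delta\le C\delta(x)$ and $\delta_0\ge c\delta_0(x)$. After decreasing $c_1$, the previous step applies on the whole path. Its image thus avoids $\partial\Omega$ and meets $\Gamma$ only at its end, so it runs in a single $\Omega_i$.

It therefore suffices to treat $x$ so close to the end of the path that $B:=B(p,\ell)\subset\Omega$ for $\ell=2\delta(x)$. The set $\Gamma\cap B$ lies within $\beta(\ell)\ell$ of the mirror of $Q_{p,\ell}$. Each of the two caps of $B$ outside this slab lies in one $\Omega_i$. They lie in different ones, because both subdomains fill a fixed fraction of $B$. The ball $B(x,\delta(x))\subset B\cap\Omega_1$ misses the cap in $\Omega_2$. Hence $x$ is on the other side of the mirror, at distance at least $\delta(x)-\beta(\ell)\ell$ from it. By (\ref{R0}), $Rx$ lies in the cap in $\Omega_2$. The case $x\in\Omega_2$ is the same.
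\end{proof}

\subsection{Upper estimates}

Let $\sigma\ge1$ and $r:=\sigma^{-1/2}$. Define the local energy $e_u(x)\ge0$ by
\[
e_u(x)^2:=\frac1{2\pi}\int_{\mathbb R}\bigl(|\nabla\hat u|^2+(|s|+m^2)|\hat u|^2\bigr)\,d\tau .
\]
By (\ref{hardy}), $\|e_u\|_{L^2(\Omega_i)}\le C\|u\|_\sigma$. The next lemma shows that the energy of a subdomain solution is concentrated where $\delta$ is not much larger than $\min(r,\delta_0)$.

\begin{lemma}\label{Ldecay}
There is $\mu\in(0,1)$, independent of $\sigma$, such that the weight $w:=e^{\mu\delta/r}(1+\delta/\delta_0)^\mu$ satisfies $\|we_u\|_{L^2(\Omega_1)}\le C\|g\|_\sigma$ for $u=D_1g$.
\end{lemma}
\begin{proof}
Let $w_n=\min(w,n)$, $U=w_nu$ and $\xi=\nabla\log w_n$, so that $|\xi|\le3\mu m$. Since $w=1$ on $\Gamma$, we have $U-u\in W_1^0$. For $v\in W_1^0$ we have $a_1(u,v)=a_1(u,w_nv)=0$, and hence
\[
a_1(U-u,v)=\iint e^{-2\sigma t}\kappa\bigl(\nabla U\cdot\nabla\bar v-(\nabla U-U\xi)\cdot(\nabla\bar v+\bar v\xi)\bigr).
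\]
By (\ref{hardy}) this has modulus at most $C\mu\|U\|_\sigma\|v\|_\sigma$. Now (\ref{coer}) gives $\|U-u\|_\sigma\le C\mu\|U\|_\sigma$, so $\|U\|_\sigma\le2\|u\|_\sigma$ if $\mu$ is small. Finally $w_ne_u\le Ce_U$, and we let $n\to\infty$.
\end{proof}

\begin{lemma}\label{Lup}
We have $\|X-I\|_\sigma\le C\varepsilon(r)$, with $\nu=\mu$ in general and $\nu=1$ if $\Gamma$ is closed.
\end{lemma}
\begin{proof}
Since $\|X\|_\sigma\le C$, we may assume that $\varepsilon(r)$ is small, and in particular that Lemma \ref{Lrefl} applies. On the set $\{w\le M\}$ we have $\delta\le rM^{1/\mu}$ and
\[
\beta(\delta)\delta/\delta_0\le\beta(r)(1+\delta/r)\delta/\delta_0\le\beta(r)M^{1/\mu}.
\]
This set therefore lies in $\mathcal N$ for $M=c(\beta(r)+r)^{-\mu}$. If $\Gamma$ is closed, then $\mathcal N$ contains a set $\{\delta\le c\}$, and we take $M=e^{c\mu/r}$ instead. In both cases $M^{-1}\le C\varepsilon(r)$, and we may assume $M\ge2$. The cutoff $\chi:=(M-w)_+/(M-1)$ equals $1$ on $\Gamma$, and $|\nabla\chi|\le Cm\min(1,w/M)$.

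Let $u=D_1g$, $v_2=D_2^*h$ and $v=v_2\circ R$. Extended by zero, $\chi v$ belongs to $W_1$ and has trace $h$, while $(\chi u)\circ R^{-1}$ belongs to $W_2$ and has trace $g$. Indeed, both operations act in space only. They send $C_c^\infty(\Omega)$ to Lipschitz functions of compact support in $\Omega$ with the same values on $\Gamma$, and they are bounded by Lemma \ref{Lrefl} and (\ref{hardy}). Moreover $e_v\le Ce_{v_2}\circ R$. By (\ref{Sdef}),
\[
\langle(S_1-S_2)g,h\rangle=\bigl[a_1(u,\chi v)-a_1(\chi u,v)\bigr]+\bigl[a_1(\chi u,v)-a_2((\chi u)\circ R^{-1},v_2)\bigr],
\]
where all integrals over $\Omega_1$ extend only over $\{\chi>0\}$.

The first bracket equals $\iint e^{-2\sigma t}\kappa\nabla\chi\cdot(\bar v\nabla u-u\nabla\bar v)$, and is bounded by $CM^{-1}\int we_ue_v$. In the second we change variables by $R$. With $J=|\det R'|$, the form $a_2$ turns into $a_1$ with the coefficients $1$ and $\kappa I$ replaced by $J$ and $J\kappa(Rx,t)(R'^{\,T}R')^{-1}$. The coefficients change by at most
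\[
C(\beta+\omega)(\delta)\le C(1+\delta/r)(\beta+\omega)(r)\le Cw\,\varepsilon(r).
\]
Altogether, by Lemma \ref{Ldecay},
\[
|\langle(S_1-S_2)g,h\rangle|\le C\varepsilon(r)\int we_ue_v\le C\varepsilon(r)\|g\|_\sigma\|h\|_\sigma .
\]
The claim follows since $X-I=S_2^{-1}(S_1-S_2)$.
\end{proof}

\subsection{Lower estimates}

In this subsection $d\ge2$, $\kappa$ does not depend on $t$, and $s\ge1$ is real. We give the traces $\phi$ of functions $v\in H_0^1(\Omega)$ the quotient norm $|\phi|_s$ of $(\|\nabla v\|^2_{L^2}+s\|v\|^2_{L^2})^{1/2}$. The forms $\int_{\Omega_i}(\kappa\nabla u\cdot\nabla\bar v+su\bar v)$ define Steklov-Poincar\'e operators $S_i(s)$, which are symmetric, uniformly bounded and uniformly coercive. Thus $X(s):=S_2(s)^{-1}S_1(s)$ is self-adjoint for the inner product given by $S_2(s)$, and its spectrum lies in $[c,C]$. With $\gamma(s):=\max\{|\lambda-1|:\lambda\in\spec X(s)\}$, we have
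\begin{equation}\label{gam}
|\langle(S_1(s)-S_2(s))\phi,\psi\rangle|\le C\gamma(s)|\phi|_s|\psi|_s .
\end{equation}

\begin{lemma}\label{Ltrans}
For $s\ge2\max(1,1/T)$ and $\lambda\in\spec X(s)$,
\[
|q(\lambda)|^k\le C\bigl(\|E^k\|_{(0,T)}+e^{-sT/2}\|E\|_{s/2}^k\bigr).
\]
\end{lemma}
\begin{proof}
Put $\sigma=s/2$. If $f\in Z_\sigma$ vanishes for $t<t_0$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
|\hat f(s)|_s\le Cs^{-1/2}e^{-\sigma t_0}\|f\|_\sigma .
\end{equation}
Fix $\zeta\in C_c^\infty(0,1)$ with $\int e^{-t}\zeta\,dt=1$, and let $g=\zeta(st)\phi$. By scaling, $\|g\|_{\sigma'}\le Cs^{-1/2}|\phi|_s$ for $0<\sigma'\le s$. For $f=E^kg$, a Laplace transform of the subdomain problems gives $\hat f(s)=s^{-1}q(X(s))^k\phi$.

Choose $f_1$ equal to $f$ for $t<T$, with $\|f_1\|_{1/T}\le2\|f\|_{(0,T)}$. By Lemma \ref{Lwin}, $\|f_1\|_\sigma\le C\|E^k\|_{(0,T)}\|g\|_{1/T}$. Also $\|f\|_\sigma\le\|E\|_\sigma^k\|g\|_\sigma$. Apply (\ref{CS}) to $f_1$ with $t_0=0$, and to $f-f_1$ with $t_0=T$. This bounds the norm of $q(X(s))^k$, and hence its spectral radius, as claimed.
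\end{proof}

Fix finitely many graph charts $x_d=\varphi(x')$ of $\partial\Omega_1$ whose concentric quarters cover $\partial\Omega_1$. We use only points in their concentric halves. Let $\varphi_\ell(x'):=\int\eta(y')\varphi(x'+\ell y')\,dy'$, where $\eta$ is a smooth even mollifier supported in the unit ball.

\begin{lemma}\label{Llayer}
{\rm(a)} If $p=(p',\varphi(p'))\in\Gamma$ and $\ell\le c\delta_0(p)$, then
\[
|\partial_\ell\varphi_\ell(p')|+\ell|\nabla^2\varphi_\ell(p')|\le C\bigl(\gamma(\kappa(p)\ell^{-2})+\omega(\ell)+e^{-c\delta_0(p)/\ell}\bigr).
\]

{\rm(b)} $\dist(1,\spec X(s))\to0$ as $s\to\infty$.
\end{lemma}
\begin{proof}
Let $s=\kappa(p)\ell^{-2}$. Rescale by $x\mapsto(x-p)/\ell$ and divide the forms by $\kappa(p)\ell^{d-2}$, keeping the notation. The norms become uniformly equivalent to the $H^1$ norm and its quotient. Put $A_i(u,v):=\int_{\Omega_i}(\nabla u\cdot\nabla\bar v+u\bar v)$.

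Let $G$ be the decaying fundamental solution of $1-\Delta$. Let $U=G*\mathfrak m$, where $\mathfrak m$ is the measure $f(x')\,dx'$, $|f|\le1$, on a Lipschitz graph through $0$ over the unit ball. Then $\|U\|_{H^1(\mathbb R^d)}\le C$, and $U$ and $\nabla U$ decay exponentially. Cut $U$ off at distance comparable to $\delta_0(p)/\ell$, obtaining $\tilde U\in H_0^1(\Omega)$ with trace $\phi$. Since $\omega(\ell|x|)\le(1+|x|)\omega(\ell)$, the rescaled form on $\Omega_i$, evaluated at $(\tilde U,v)$, differs from $A_i(U,v)$ by at most $C\epsilon_1\|v\|_{H^1}$, where
\[
\epsilon_1:=\omega(\ell)+e^{-c\delta_0(p)/\ell}.
\]
For $v\in H_0^1(\Omega_i)$ we have $A_i(U,v)=\int\bar v\,d\mathfrak m$. Let $\epsilon_2$ bound the norm of this functional for $i=1,2$. By coercivity, the subdomain solution with trace $\phi$ is within $C(\epsilon_1+\epsilon_2)$ of $\tilde U$ in $H^1(\Omega_i)$. Hence
\begin{equation}\label{frozen}
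|\langle S_i(s)\phi,v|_\Gamma\rangle-A_i(U,v)|\le C(\epsilon_1+\epsilon_2)\|v\|_{H^1},\qquad v\in H_0^1(\Omega).
\end{equation}

(a) Place $\mathfrak m$ on $\Gamma$, so that $\epsilon_2=0$. Let $v$ be smooth and supported in $B(0,C)\cap\{2<|y'|<3\}$. There $U$ is a smooth solution, so Green's formula gives $A_1(U,v)-A_2(U,v)=2\int_\Gamma\bar v\,\partial_{n_1}U$. Write $\nabla G(x)=F(|x|)x$, where $F$ is smooth and negative on $(0,\infty)$. With $x=(x',\varphi(x'))$ and $y=(y',\varphi(y'))$, (\ref{gam}) and (\ref{frozen}) yield
\begin{multline*}
\Bigl|\iint f(x')\bar v(y)F(|x-y|)\bigl[\varphi(x')-\varphi(y')-(x'-y')\cdot\nabla\varphi(y')\bigr]dx'dy'\Bigr|\\
\le C(\gamma(s)+\epsilon_1)\|f\|_{L^\infty}\|v\|_{H^1}.
\end{multline*}
On the region of integration, $x$ and $y$ are bounded and $|x-y|\ge1$. There $1/F(|x-y|)$ agrees with a fixed smooth periodic function of $(x,y)\in\mathbb R^{2d}$. Expand this function in a Fourier series and absorb each exponential into $f$ and $v$. Since the coefficients decay rapidly, the same estimate holds without the factor $F$.

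Now choose $v$ with $\int\bar v(y)\,dy'=1$, and choose $f=\partial_i\partial_j\eta$ or $f=\nabla\cdot(x'\eta)$. These $f$ annihilate affine functions, so the double integral equals $\int f\varphi\,dx'$. In the original variables this is $\ell\,\partial_i\partial_j\varphi_\ell(p')$, respectively $-\partial_\ell\varphi_\ell(p')$.

(b) By Rademacher's theorem we can fix $p\in\Gamma$ at which $\Gamma$ has a tangent plane $P$. Place $\mathfrak m$ on $P$, with $f=1$, and let $\ell\to0$. Then $U$ is fixed and even about $P$, and the rescaled graph tends to $P$ locally uniformly. Functions in $H_0^1(\Omega_i)$ vanish on this graph, so integration in $x_d$ shows that $\epsilon_2\to0$.

If the $\Omega_i$ are replaced by the two half-spaces bounded by $P$, then $A_1(U,v)=A_2(U,v)$ by symmetry. This replacement changes $A_i(U,v)$ by $o(1)\|v\|_{H^1}$. Thus (\ref{frozen}) gives $|(X(s)-I)\phi|_s\to0$ in the rescaled norm. The norm of $\phi$ stays bounded below, because the subdomain solutions with trace $\phi$ approach $U$. The claim follows from self-adjointness.
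\end{proof}

\begin{lemma}\label{Lrigid}
If $\gamma(s)\to0$ as $s\to\infty$, then the decomposition is asymptotically symmetric.
\end{lemma}
\begin{proof}
Let $p_n\in\overline\Gamma$ and $\ell_n\to0$. It suffices to show that $b(p_n,\ell_n)\to0$ along a subsequence. Rescale by $x\mapsto(x-p_n)/\ell_n$. By the Arzel\`a-Ascoli theorem, we may assume that the rescaled bi-Lipschitz parametrizations $\Psi_n$, with $\Psi_n(0)=0$, converge locally uniformly to a bi-Lipschitz homeomorphism $\Psi$ of $\mathbb R^d$. We may also assume that the rescaled sets and their boundaries converge locally to those of
\[
\Omega^\infty=\Psi\{z_d>-a\},\qquad\Omega^\infty_{1,2}=\Psi\{z_d>-a,\ \pm z_1>0\},
\]
for some $a\in[0,\infty]$, and that the rescaled graph functions of $\partial\Omega_1$ converge to a function $\varphi^\infty$. The limit interface $\Gamma^\infty$ is a connected, relatively open subset of the graph of $\varphi^\infty$.

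\emph{The limit interface is flat.} Apply Lemma \ref{Llayer}(a) at scale $\ell\ell_n$, at points converging to $y\in\Gamma^\infty$. In the limit, for small $\ell$,
\[
\ell|\nabla^2\varphi^\infty_\ell(y')|\le Ce^{-c\dist(y,\partial\Omega^\infty)/\ell}.
\]
Letting $\ell\to0$ shows that $\varphi^\infty$ is affine near $y'$. So $\Gamma^\infty$ is an open subset of a hyperplane $P$ through $0$. Let $Q$ be the reflection in $P$. If $a=\infty$, we are done.

\emph{The limit domain is symmetric.} Take $0\le g\in C_c^\infty(\Omega^\infty)$, not identically zero on $\Gamma^\infty$. Let $u_n\ge0$ consist of the two rescaled subdomain solutions for $s=\kappa(p_n)\ell_n^{-2}$ with trace $g$, extended by zero. A subsequence converges weakly in $H^1(\mathbb R^d)$ to some $u\ge0$, and $\Delta u=u$ in each $\Omega_i^\infty$. Composing with $\Psi_n$ and passing to the weak limit shows that $u=g$ on $\Gamma^\infty$ and $u=0$ outside $\Omega^\infty$. By the strong maximum principle, $u>0$ in both $\Omega_i^\infty$. By De Giorgi's boundary regularity theorem, applied in the coordinates $z$, $u$ tends to zero at each point of $\partial\Omega^\infty\setminus\overline{\Gamma^\infty}$. Finally, (\ref{gam}) gives in the limit
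\[
\int_{\Omega_1^\infty}(\nabla u\cdot\nabla v+uv)=\int_{\Omega_2^\infty}(\nabla u\cdot\nabla v+uv),\qquad v\in C_c^\infty(\Omega^\infty).
\]
Thus, on a small half-ball in $\Omega_1^\infty$ centered on $\Gamma^\infty$, the solutions $u$ and $u\circ Q$ have the same Cauchy data on $P$. By unique continuation they agree on the component $\mathcal O$ of $\Omega_1^\infty\cap Q\Omega_2^\infty$ which contains this half-ball.

We conclude as in Schiffer's uniqueness argument for inverse obstacle problems. If $\mathcal O\ne\Omega_1^\infty$, there is a point $x\in\Omega_1^\infty\cap\partial\mathcal O$. Then $Qx\in\partial\Omega_2^\infty$, and $Qx\notin\overline{\Gamma^\infty}$ because $Q$ fixes this set. So $u\circ Q$ tends to zero at $x$, which contradicts $u(x)>0$. Hence $\Omega_1^\infty\subset Q\Omega_2^\infty$, and in the same way $\Omega_2^\infty\subset Q\Omega_1^\infty$. Therefore $Q$ preserves $\partial\Omega^\infty$, and $b(p_n,\ell_n)\to0$.
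\end{proof}

\section{Proofs of the main theorems}\label{S5}

We treat both algorithms at once. From here on, $n:=k$ for DNWR and $n:=2k$ for NNWR.

\subsection{Proof of Theorems \ref{T2} and \ref{T4}(ii)}

Let $r=\sqrt{T/k}\le1$ and $\sigma=r^{-2}$. By (\ref{Estar}), (\ref{win}) and Lemma \ref{Lup},
\[
\|E^k\|_{(0,T)}\le Ce^k(C\varepsilon(r))^n .
\]
This proves the general upper bounds.

Now let $\kappa=1$, $d\ge2$, and let $\Gamma$ be closed. Fix $\ell_0$ small compared with the graph charts and with $\dist(\Gamma,\partial\Omega)$. A compact hypersurface is not flat near a point $p_0$ of maximal norm, so $b(p_0,\ell_0)>0$. Hence $\beta(r)\ge cr$ and $\varepsilon(r)\le C\beta(r)$ for $r\le1$, and only the lower bounds remain.

We first show that for all small $r$
\begin{equation}\label{gambeta}
\sup_{s\ge r^{-2}}\gamma(s)\ge c\beta(r).
\end{equation}
Let $Y(r)$ be the supremum of $|\partial_\ell\varphi_\ell|+\ell|\nabla^2\varphi_\ell|$ over $\ell\le r$ and the halves of all charts. Given $\ell\le\ell_0$, put $l=\min(r,\ell)$. Then $|\varphi-\varphi_l|\le lY(r)$ and $|\nabla^2\varphi_l|\le Y(r)/l$. On a ball of radius $\ell$, the function $\varphi$ is therefore within $CY(r)\ell^2/l$ of an affine function. This means that
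\[
\min(1,r/\ell)\,b(p,\ell)\le CY(r),\qquad\ell\le\ell_0 .
\]
The case $(p,\ell)=(p_0,\ell_0)$ gives $r\le CY(r)$. Since $b\le2$, the inequality then holds for $\ell>\ell_0$ as well. By Lemma \ref{Llayer}(a),
\[
\beta(r)\le CY(r)\le C\sup_{s\ge r^{-2}}\gamma(s)+Ce^{-c/r}.
\]
The last term can be absorbed because $\beta(r)\ge cr$, which proves (\ref{gambeta}).

Return to $r=\sqrt{T/k}$, and let $K$ be a large constant. By (\ref{gambeta}) there is $s\ge K^2/r^2$ with $\gamma(s)\ge c\beta(r/K)\ge c\beta(r)/K$. Since $sT\ge K^2k$, Lemmas \ref{Ltrans} and \ref{Lup} together with (\ref{Estar}) give
\[
(c\beta(r)/K)^n\le C\|E^k\|_{(0,T)}+Ce^{-K^2k/2}(C\beta(r))^n .
\]
For $K$ large, independently of $k$ and $T$, the last term is at most half of the left side. This proves the lower bounds.

\subsection{Proof of Theorems \ref{T1} and \ref{T4}(i)}

Suppose that $\beta(0+)=0$. By (\ref{DNup}) and (\ref{Estar}), $X-I$ has spectral radius zero on $Z(0,T)$. Hence $\spec X=\{1\}$ there, and the spectral mapping theorem gives $\rho=|q(1)|$. This proves sufficiency and the formulas for $\rho$. It also settles the case $d=1$.

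For the converse let $d\ge2$. Denote by $E_0$ and $X_0(s)$ the operators for the coefficient $\kappa(x,0)$. We claim that for every decomposition and every $\theta$,
\begin{equation}\label{ess}
\limsup_{s\to\infty}\ \max_{\lambda\in\spec X_0(s)}|q(\lambda)|\le\rho .
\end{equation}
For two coefficients $\kappa$ and $\tilde\kappa$, (\ref{Sdef}) gives $\langle(S_i-\tilde S_i)g,h\rangle=(a_i-\tilde a_i)(D_ig,\tilde D_i^*h)$. So $X^{\pm1}$ depend Lipschitz continuously on $\kappa\in L^\infty$, uniformly for $\sigma\ge1$. On the window $(0,T')$ we may replace $\kappa$ by its constant continuation in time from $[0,T']$. Therefore, for fixed $k$, $\|E^k-E_0^k\|_{(0,T')}\to0$ as $T'\to0$.

By Lemma \ref{Ltrans} and (\ref{win}), the $k$th power of the left side of (\ref{ess}) is at most
\[
C\|E_0^k\|_{(0,T')}\le C\|E^k\|_{(0,T)}+C\|E^k-E_0^k\|_{(0,T')}.
\]
Letting $T'\to0$, taking $k$th roots and letting $k\to\infty$ proves (\ref{ess}).

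If $\rho=0$, then (\ref{ess}) and Lemma \ref{Llayer}(b) force $q(1)=0$, that is, $\theta=\theta_*$. By (\ref{ess}) and (\ref{Estar}), the spectrum of $X_0(s)$ then shrinks to $\{1\}$. Lemma \ref{Lrigid} shows that the decomposition is asymptotically symmetric.

\subsection{Proof of Theorems \ref{T3} and \ref{T4}(iii)}

\emph{Small relaxation parameters.} Let $C_0\ge1$ bound $\|X^{\pm1}\|_\sigma$ for all $\sigma\ge1$. Fix $\vartheta_0\in(0,\pi/4)$ with $C_0\cos2\vartheta_0\le1/2$, and put $c_2:=\cos(\vartheta_0+\pi/4)>0$. Let $\mathcal M$ be the isometry which multiplies $\hat u(x,s)$ by $e^{i(\arg s)/2}$.

As a function of $\tau/\sigma$, this symbol has its derivative in $H^1(\mathbb R)$. Its convolution kernel multiplied by $t$ therefore has $L^1$ norm $C/\sigma$. So the commutator of $\mathcal M$ with a smooth function $\zeta(t)$ has norm at most $C\|\zeta'\|_{L^\infty}/\sigma$ on $L^2(e^{-2\sigma t}dt)$. Mollifying $\sqrt\kappa$ in time, we find that $\|[\mathcal M,\sqrt\kappa]\|\to0$ as $\sigma\to\infty$, uniformly in $x$. Since $|\arg s|<\pi/2$, we obtain for $|\vartheta|\le\vartheta_0$
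\[
\re\bigl(e^{i\vartheta}a_i(u,\mathcal Mu)\bigr)\ge\bigl(c_2\min(1,\inf\kappa)-o(1)\bigr)\|u\|_\sigma^2 .
\]
Fix $\sigma\ge\max(1,1/T)$ so large that this constant is positive. Then $\re(e^{i\vartheta}\langle S_ig,\mathcal Mg\rangle)\ge c\|g\|_\sigma^2$. By the Lax-Milgram lemma, $e^{-i\vartheta}S_1+ye^{i\vartheta}S_2$ is invertible for all $y\ge0$.

The spectrum of $X$ on $Z_\sigma$ thus avoids the sector $|\arg(-\lambda)|\le2\vartheta_0$. It also satisfies $|\lambda^{\pm1}|\le C_0$, and hence $\re\lambda^{\pm1}\ge-1/2$. For both algorithms, $q(\lambda)=1-\theta z$ with $\re z\ge1/2$ and $|z|\le C_1:=2+2C_0$. Therefore
\[
|q(\lambda)|^2\le1-\theta+\theta^2C_1^2<1\qquad\text{for }0<\theta<\theta_0:=C_1^{-2}.
\]
By (\ref{win}), $\rho$ is at most the spectral radius of $E$ on $Z_\sigma$, so $\rho<1$.

\emph{Corners.} Fix $s$ and $f\in C_c^\infty(-2,-1)$ with $\int|f|^2=1$. For large $j$, let $\phi_j=j^{-1/2}f(j^{-1}\log|x-p|)$ on one ray common to the two sectors, and $\phi_j=0$ on the rest of $\Gamma$. Every admissible extension of $\phi_j$ to $\Omega_i$ vanishes on the other ray of the sector. Its angular derivative alone thus contributes energy at least $\kappa(p,0)/\alpha_i-o(1)$. The extension which is linear in the angle has energy $\kappa(p,0)/\alpha_i+o(1)$.

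The Rayleigh quotients of $X_0(s)$ at $\phi_j$ therefore tend to $\alpha_2/\alpha_1$, and this number lies in the convex hull of $\spec X_0(s)$. For $\theta=\theta_*$ the function $|q|$ is convex on $(0,\infty)$. So (\ref{ess}) gives $\rho\ge|q(\alpha_2/\alpha_1)|$, which is the stated bound for each algorithm.

\section{Analysis of DNWR and NNWR on strips}\label{S6}

We now take $\kappa=1$ and $\Omega=(x_0,x_N)\times\Sigma$, where $\Sigma\subset\mathbb R^{d-1}$ is a bounded Lipschitz domain, omitted if $d=1$. The strips $(x_{i-1},x_i)\times\Sigma$ have widths $L_i$ and are colored alternately. Put
\[
L:=\min(L_1,\ L_2/2,\ \ldots,\ L_{N-1}/2,\ L_N).
\]
As in \cite{GKM}, we measure errors by the maximum over the interfaces of the $L^\infty(0,T;L^2(\Sigma))$ norm. We write $\|\cdot\|_\infty$ for the operator norm.

\begin{theorem}[Exact exponent on strips]\label{T5}
Let $\theta=\theta_*$, with $n=k$ for DNWR and $n=2k$ for NNWR. Then
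\[
\|E^k\|_\infty\le2\cdot4^n\erfc\bigl(nL/\sqrt T\bigr),\qquad n\ge T/L^2 .
\]
Unless $N=2$ and $L_1=L_2$, in which case $E=0$, we have
\[
\lim_{k\to\infty}n^{-2}\log\|E^k\|_\infty=-L^2/T .
\]
\end{theorem}

For DNWR with two subdomains, the exact coefficient of $-k^2/T$ is thus $\min(L_1,L_2)^2$. The estimates in \cite{GKM} give a quarter of this. Those in \cite{BGKL}, in $L^2$ and for equal materials, give $\min(L_1,L_2/2)^2$, which is exact when $L_2\ge2L_1$. For NNWR the coefficient is $(2L)^2$. The value $\min_iL_i^2$ of \cite{GKM} is therefore optimal precisely when an interior strip has minimal width.

\begin{proof}
First let $d=1$, and put $z=\sqrt s$ and $\xi=e^{-2L\re z}$. The transformed Steklov-Poincar\'e operators are matrices $S_i(s)=z(I+P_i)$. Each row of $P_i$ comes from one strip, of width $L_j$ say. It has the diagonal entry $\coth(L_jz)-1$ and, if the strip is interior, one further entry $-1/\sinh(L_jz)$. In the maximum row sum norm this gives $|P_i|\le2\xi/(1-\xi)$. For $\re z\ge1/L$ it follows that
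\[
|X(s)^{\pm1}-I|\le\frac{4\xi}{1-3\xi}\le8\xi .
\]
By (\ref{Estar}), the symbol of $E^k$ is analytic in $z$ and bounded by $(4\xi)^n$ in this half-plane.

Let $F_k(t)$ be its inverse Laplace transform. We move the contour to $z=y+i\tau$, with $y\ge1/L$ fixed; the integrand decays exponentially on the connecting arcs. This gives
\begin{equation}\label{kern}
|F_k(t)|\le\frac{4^n}\pi\Bigl(y\sqrt{\frac\pi t}+\frac1t\Bigr)e^{y^2t-2nLy},\qquad t>0 .
\end{equation}
For $t\le nL^2$ we may take $y=nL/t$, and obtain
\begin{equation}\label{kern2}
|F_k(t)|\le2\cdot4^n\frac{nL}{\sqrt{\pi t^3}}e^{-n^2L^2/t}=2\cdot4^n\frac d{dt}\erfc\frac{nL}{\sqrt t}.
\end{equation}
For $d\ge2$ we expand in the Dirichlet eigenfunctions of $\Sigma$, as is done in \cite{GKM} for $d=2$. The kernel becomes $F_k(t)e^{t\Delta_\Sigma}$. The semigroup is a contraction, and we can test with its first eigenfunction, of eigenvalue $\lambda_1$. With $\lambda_1=0$ for $d=1$, we get in all dimensions
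\[
N^{-1}e^{-\lambda_1T}I_k\le\|E^k\|_\infty\le I_k,\qquad I_k:=\int_0^T|F_k(t)|\,dt .
\]
The upper bound now follows from (\ref{kern2}).

For the lower bound let $z$ be real and large. Some entry of the symmetric matrix $P_1-P_2$ then has modulus at least $\xi$. It is an off-diagonal entry if an interior strip has width $2L$. Otherwise an end strip has width $L$ and its neighbor is wider, and we take the diagonal entry at their interface. So $X(s)-I$ has spectral radius at least $c\xi$, and
\[
(c\xi)^n\le\int_0^\infty e^{-z^2t}|F_k(t)|\,dt .
\]
We use exponential tilting, as in the proof of Cram\'er's theorem. Fix $0<T'<T_*<T$ and take $z=nL/T_*$. The function $\Phi(t):=t/T_*^2+1/t$ has its strict minimum at $T_*$, and the left side above equals $\exp(-n^2L^2\Phi(T_*)+O(n))$.

By (\ref{kern2}), the integral over $(0,T')$ is at most $\exp(-n^2L^2\Phi(T')+O(n))$. By (\ref{kern}) with $y=nL/T$, the integral over $(T,\infty)$ is at most $\exp(-n^2L^2\Phi(T)+O(n))$. Both are negligible compared with the left side. The integral over $(T',T)$ is at most $e^{-z^2T'}I_k$. Therefore
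\[
\liminf_{k\to\infty}n^{-2}\log I_k\ge L^2\bigl(T'/T_*^2-2/T_*\bigr),
\]
and letting $T'\to T$ completes the proof.
\end{proof}

\section{Conclusions}

On two-colored Lipschitz decompositions without cross points, DNWR and NNWR converge superlinearly exactly when the relaxation parameter takes its classical value and the decomposition is asymptotically symmetric. For piecewise smooth planar decompositions, the interface must have no corners and must bisect the angle of $\Omega$ where it meets the boundary. For the heat equation we found the rate for closed interfaces, up to a constant factor per iteration, and the exact Gaussian exponent for strips.

We do not claim that the exponent $\nu$ is optimal when the interface meets $\partial\Omega$. All results concern the continuous algorithms. Cross points are not covered; there already the steady Neumann-Neumann iteration can fail to be well posed \cite{CG}.

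\end{document}
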